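\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\X}{\mathbf X}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\clA}{\overline{\mathcal A}}
\DeclareMathOperator{\capa}{cap}
\newcommand{\sect}[1]{\par\bigskip{\bf\large #1}\par\nopagebreak\medskip}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\begin{document}
\begin{center}
{\Large\bf A short proof of the duality theorem\\
for interior capacities of condensers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small{\bf Abstract.} The minimal energy problem defining the interior
capacity of a condenser in a locally compact space may have no solution.
N.~Zorii proved that, for a consistent kernel, it admits dual problems
which are solvable whenever the capacity is finite, even if the plates are
arbitrary sets, and she described their solutions and the associated
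capacitary constants. We give a short proof of this theorem in its full
generality. The constraints of the dual problem are shown to say precisely
that the mutual energy with each admissible measure of the original problem
is at least one. One projection onto a convex set in a Hilbert space then
gives the duality, the solutions, and the constants. No completeness theorem
for signed measures, exhaustion by compact condensers, or subadditivity of
capacity is required. The properties of interior capacitary distributions
follow as an application.}

\sect{1. Introduction}

This note concerns the dual description of the interior capacity of a
condenser, that is, of a finite family of sets each carrying a sign. For a
single set such a description goes back to H.~Cartan~\cite{Car} and, for
consistent kernels on locally compact spaces, to
B.~Fuglede~\cite[Th.~4.1]{F1}. Minimal energy problems for compact
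condensers were studied by M.~Ohtsuka~\cite{O}. When the plates are not
compact, the minimum defining the capacity need not be attained. N.~Zorii,
continuing her work~\cite{Z0}, showed in~\cite{Z1} that the capacity is
nevertheless an attained minimum in certain problems with constraints on
potentials. Our Theorem~1 is this result, namely Theorems~2--4
of~\cite{Z1} together with Corollaries~4 and~5 there.

The proof in~\cite{Z1} first reduces the problem to compactly supported
measures by exhaustion. It then establishes a strong completeness theorem
for a space of signed measures and applies it to minimizing nets. The
capacitary constants are introduced as limits along such a net, inequalities
for the potentials are obtained by varying one plate at a time, and the
constants are afterwards shown to be finite and unique. The last of these
steps, and the description of all solutions, use the subadditivity of
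interior capacity and facts about exceptional sets of potentials. The
extension to countably many plates in~\cite{Z2} rests on a completeness
theorem as well.

We begin instead by removing the constants from the problem. The admissible
measures of the original problem form a sum of convex sets, one for each
plate, and the infimum of a linear functional over a sum of sets is the sum
of the infima. It follows (Lemma~1) that the admissible class of the dual
problem is exactly
$$
\bigl\{\nu:\ \langle\nu,\mu\rangle\geqslant1
\text{ for every $\mu$ admissible in the original problem}\bigr\},
$$
where $\langle\cdot,\cdot\rangle$ is the mutual energy. The theorem thereby
becomes a statement about the point of a convex set nearest to the origin.
Consistency is needed only to recognize that point as a measure. The
constants, and even the reduction to compact supports, are read off at the
end.

Several ingredients are borrowed, although we supply their proofs. The
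inequality~(\ref{weak}), the bound~(\ref{coord}), and the use of consistency
coordinate by coordinate come from~\cite[Sec.~10 and~14]{Z1}, and our
treatment of the constants retains the summation over the plates
from~\cite[Sec.~12]{Z1}. Projecting in the energy norm, and testing
inequalities against measures of finite energy, are Cartan's methods;
see~\cite{Z3,Z4} for their use with general kernels. The abstract duality
for minimum norm problems is classical~\cite[Chap.~5]{Lu}. For two plates it
is analogous to the relation between the widest separating strip and the
nearest points of two convex hulls~\cite{BB}. Convex duality was applied to
capacities of sets in~\cite{F3}. What we add is the above identification of
the dual class for a condenser, and the proof built on it.

Throughout, $\X$ is a locally compact Hausdorff space, and measures are real
Radon measures on~$\X$. {\it Vague\/} convergence means convergence on every
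continuous function of compact support. The {\it kernel\/}
$\kappa:\X\times\X\to(-\infty,\infty]$ is lower semicontinuous, and it is
nonnegative if $\X$ is not compact; in either case it is bounded below.
Potentials and mutual energies, where defined, are written
$$
\kappa(x,\nu):=\int\kappa(x,y)\,d\nu(y),\qquad
\langle\nu,\sigma\rangle:=\int\kappa\,d(\nu\otimes\sigma).
$$

Definitions are collected in Sec.~2 and~3, and the results are stated in
Sec.~4 and~5. The whole proof of Theorem~1 is in Sec.~6 and~7.

\sect{2. Preliminaries: energy, capacity, consistent kernels}

{\bf 2.1.} We assume $\kappa$ to be {\it positive definite\/}: it is
symmetric, and $\langle\nu,\nu\rangle\geqslant0$ whenever this energy is
defined. The measures of finite energy then form a vector space~$\E$ with
the semidefinite scalar product $\langle\cdot,\cdot\rangle$ and the seminorm
$\|\cdot\|$ \cite[Sec.~3.1]{F1}. Let $\E^+$ be its positive cone.
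{\it Strong\/} convergence is convergence in the seminorm, and {\it weak\/}
convergence is convergence of the scalar products with every element
of~$\E$. Two measures are {\it equivalent\/} if their difference has seminorm
zero. Identifying equivalent measures and completing, we obtain a Hilbert
space~$H$; a measure and its image in~$H$ are denoted by the same letter.

For $E\subset\X$, let $\E^+(E)$ consist of those $\sigma\in\E^+$ that are
{\it concentrated\/} on~$E$, meaning that $\X\setminus E$ is locally
$\sigma$-negligible. The {\it interior capacity\/} $C(E)$ is the reciprocal
of the infimum of $\|\sigma\|^2$ over the probability measures in $\E^+(E)$.
Here and below $\inf\varnothing=\infty$, $1/\infty=0$, and $1/0=\infty$.
A relation holds {\it nearly everywhere\/} (n.\,e.) in~$E$ if the points
of~$E$ at which it is false or undefined form a set of interior capacity
zero. The support of~$\sigma$ is denoted by $S(\sigma)$.\medskip

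{\bf 2.2.} We use the following basic facts. For the first three
see~\cite{B} and~\cite[Sec.~1, 2, and~3.1]{F1}; the fourth is the projection
theorem.

\begin{itemize}
\item[(P1)] Potentials of positive measures are lower semicontinuous. If
$\nu\in\E$ and $\sigma\in\E^+$, then $\kappa(\cdot,\nu)$ is defined
$\sigma$-a.\,e.\ and is $\sigma$-integrable, with integral
$\langle\nu,\sigma\rangle$. A positive measure majorized by an element
of~$\E^+$ belongs to~$\E^+$.
\item[(P2)] $C(E)>0$ if and only if some nonzero $\sigma\in\E^+$ has compact
support contained in~$E$.
\item[(P3)] A family of positive measures that is uniformly bounded on each
compact set is vaguely relatively compact. On positive measures, the energy
and the integral of any nonnegative lower semicontinuous function are
vaguely lower semicontinuous.
\item[(P4)] A nonempty closed convex set $B\subset H$ has a point $u$ of
least norm, and $\langle u,v\rangle\geqslant\|u\|^2$ for all $v\in B$.
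\end{itemize}

{\bf Definition 1} (Fuglede). The kernel is {\it consistent\/} if it has the
property\smallskip

$(CW)$ \ {\it whenever a net in $\E^+$ with bounded seminorms has a vague
limit, it tends to that limit weakly as well.}\medskip

Consistency is also defined by a property $(C)$, which Fuglede~\cite{F2}
proved to be equivalent to~$(CW)$. So that nothing depends on the choice of
definition, we derive $(CW)$ from $(C)$ in the Appendix.

\sect{3. Condensers and their interior capacities}

{\bf 3.1.} Let a finite set $I$ be partitioned into $I^+\ne\varnothing$
and~$I^-$, and put $\alpha_i:=\pm1$ for $i\in I^\pm$. A {\it condenser\/} is
a family $\A=(A_i)_{i\in I}$ of nonempty subsets of~$\X$, its {\it plates},
such that $\overline{A_i}$ and $\overline{A_j}$ are disjoint when
$\alpha_i\ne\alpha_j$. The plates need not be measurable, and plates of the
same sign may overlap. Write $\clA:=(\overline{A_i})_{i\in I}$ and
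$$
\E(\A):=\prod_{i\in I}\E^+(A_i),\qquad
R\mu:=\sum_{i\in I}\alpha_i\mu^i\in\E
\quad\text{for }\mu=(\mu^i)_{i\in I}\in\E(\A).
$$
In potentials, scalar products, and seminorms, $\mu$ stands for~$R\mu$. This
defines strong convergence and equivalence in~$\E(\A)$. Vague convergence of
all the coordinates~$\mu^i$ is called {\it $\A$-vague\/} convergence.

For a class $\mathcal H$ of either kind of measures, put
$\|\mathcal H\|^2:=\inf_{\nu\in\mathcal H}\|\nu\|^2$. The
{\it $\mathcal H$-problem\/} asks for the elements at which this infimum is
attained.\medskip

{\bf 3.2.} Let $g:\X\to(0,\infty)$ be continuous, and let $a=(a_i)_{i\in I}$
have positive entries. Set
\begin{align*}
P_i&:=\Bigl\{\sigma\in\E^+(A_i):\ \int g\,d\sigma=a_i\Bigr\},
&\E(\A,a,g)&:=\prod_{i\in I}P_i,\\
P_i^0&:=\bigl\{\sigma\in P_i:\ S(\sigma)\text{ compact},\
S(\sigma)\subset A_i\bigr\},
&\E^0(\A,a,g)&:=\prod_{i\in I}P_i^0.
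\end{align*}
All these sets are convex.\medskip

{\bf Definition 2.} The {\it interior capacity\/} of the condenser is
$$\capa\A:=1\big/\|\E(\A,a,g)\|^2.$$

{\bf 3.3.} Our {\bf standing assumptions} are those of~\cite[Sec.~4.6]{Z1}.
The kernel is consistent, $\capa\A>0$, and, if $I^-\ne\varnothing$,
\begin{equation}
\inf_{A_i}g>0\quad(i\in I),\qquad
\sup_{A_i\times A_j}\kappa<\infty\quad(i\in I^+,\ j\in I^-).\label{stand}
\end{equation}
Since $\capa\A>0$, each $P_i$ is nonempty. So is each $P_i^0$: restrict an
element of $P_i$ to a compact subset of $A_i$ of positive measure, and
normalize.

\sect{4. The dual extremal problems and the capacitary constants}

{\bf 4.1.} Call a real vector $(c_i)_{i\in I}$ {\it admissible\/} for
$\nu\in\E$ if
\begin{equation}
\alpha_ia_i\kappa(x,\nu)\geqslant c_i\,g(x)\quad\text{n.\,e. in }A_i
\label{adm}
\end{equation}
for every $i\in I$, and $\sum_ic_i\geqslant1$. The two dual classes are
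$$
\hat\Gamma:=\{\nu\in\E:\ \nu\text{ has an admissible vector}\},\qquad
\Gamma:=\{\mu\in\E(\clA):\ R\mu\in\hat\Gamma\}.
$$
Let $\hat{\mathcal G}$ and $\mathcal G$ be the sets of solutions of the
$\hat\Gamma$- and $\Gamma$-problems. For $\nu\in\E$, let $h_i(\nu)$ be the
supremum of the real numbers $c_i$ satisfying~(\ref{adm}), or $-\infty$ if
there are none. In other words, $h_i(\nu)$ is the infimum of
$\alpha_ia_i\kappa(\cdot,\nu)/g$ over~$A_i$ in the n.\,e.\ sense.\medskip

{\bf 4.2.} When $q:=\capa\A$ is finite, homogeneity gives
$\|\E(\A,qa,g)\|^2=q$. Let $\mathbb M$ be the class of {\it minimizing
nets}, that is, of nets $(\mu_s)$ in $\E^0(\A,qa,g)$ with $\|\mu_s\|^2\to q$.
Let $\M$ be the set of their $\A$-vague cluster points, and $\M'$ the set of
their strong cluster points in $\E(\clA)$. Finally, let $\M'_\E$ consist of
the measures in $\E$ equivalent to $R\chi$ for some $\chi\in\M'$.\medskip

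{\bf Theorem 1} (Zorii~\cite{Z1}). {\it With the assumptions of Sec.~3.3,
\begin{equation}
\|\hat\Gamma\|^2=\|\Gamma\|^2=\capa\A.\label{dual}
\end{equation}
If $q=\capa\A$ is finite, the following assertions also hold.

{\rm(a)} Both problems are solvable, and
$$
\hat{\mathcal G}=\M'_\E,\qquad\mathcal G=\M'\supset\M\ne\varnothing.
$$
The sets $\hat{\mathcal G}$ and $\mathcal G$ are equivalence classes in $\E$
and in $\E(\clA)$, respectively.

{\rm(b)} Every $\hat\omega\in\hat{\mathcal G}$ has exactly one admissible
vector $(C_i)_{i\in I}$, the same for all~$\hat\omega$. It satisfies
$\sum_iC_i=1$ and, for all $(\mu_s)\in\mathbb M$ and $\zeta\in\M$,}
\begin{equation}
C_i=h_i(\hat\omega)
=\frac{\alpha_i}{q}\,\lim_s\,\langle\mu_s^i,\mu_s\rangle
=\frac{\alpha_i}{q}\,\langle\zeta^i,\zeta\rangle,\qquad i\in I.\label{const}
\end{equation}

The numbers $C_i$ are the {\it interior capacitary constants\/} of~$\A$.
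The remaining dual problems of~\cite[Corollaries~6 and~8]{Z1} are covered
at once.\medskip

{\bf Corollary 1.} {\it The infima and the solution sets of the two problems
do not change if admissible vectors are required to satisfy $\sum_ic_i=1$
or, when $q<\infty$, to be equal to $(C_i)_{i\in I}$.}\medskip

{\bf Proof.} The restricted classes lie in the original ones. These are
empty if $q=\infty$, and otherwise no solution is lost, by~(b).\eop

\sect{5. Interior capacitary distributions}

Assume $q=\capa\A<\infty$. Let $\K=(K_i)_{i\in I}$ range over the condensers
of nonzero capacity with compact plates $K_i\subset A_i$, directed by
platewise inclusion~$\prec$. Let $\mathcal S(\K)$ be the set of solutions of
the $\E(\K,a\capa\K,g)$-problem.\medskip

{\bf Definition 3} \cite{Z1}. An element $\gamma\in\E(\clA)$ is an
{\it interior capacitary distribution\/} of~$\A$ if, along some subnet
$(\K_s)$ of the net of all~$\K$, it is both an $\A$-vague and a strong limit
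of measures $\lambda_s\in\mathcal S(\K_s)$. The set of all such $\gamma$ is
denoted by~$\mathcal D$.\medskip

{\bf Theorem 2.} {\it The set $\mathcal D$ is a nonempty, $\A$-vaguely
compact subset of~$\M$. Every $\gamma\in\M$ satisfies
$\int g\,d\gamma^i\leqslant qa_i$, $i\in I$. Suppose in addition either that
$I^-=\varnothing$, or that $\kappa$ is continuous off the diagonal and
$\kappa(\cdot,y)\to0$ uniformly on compact sets as $y\to\infty$. Then, for
every $\gamma\in\M$ and $i\in I$,}
\begin{equation}
\alpha_ia_i\kappa(x,\gamma)\leqslant C_i\,g(x)\quad\text{for all }
x\in S(\gamma^i).\label{supp}
\end{equation}

Together with Theorem~1, this contains \cite[Th.~5]{Z1}, where (\ref{supp})
is stated for $\gamma\in\mathcal D$. Theorem~2 is proved in Sec.~8 and plays
no part in the proof of Theorem~1.

\sect{6. Two auxiliary assertions}

{\bf 6.1.} The first lemma expresses the dual constraints through the scalar
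product alone.\medskip

{\bf Lemma 1.} {\it Let $\nu\in\E$. A real number $c_i$
satisfies\/}~(\ref{adm}) {\it if and only if $c_i\leqslant h_i(\nu)$, and
\begin{equation}
h_i(\nu)=\inf_{\sigma\in P_i}\alpha_i\langle\nu,\sigma\rangle
=\inf_{\sigma\in P_i^0}\alpha_i\langle\nu,\sigma\rangle.\label{h}
\end{equation}
Consequently, whether $\mathcal H$ is $\E(\A,a,g)$ or $\E^0(\A,a,g)$,}
\begin{equation}
\hat\Gamma=\bigl\{\nu\in\E:\ \langle\nu,\mu\rangle\geqslant1
\text{ for all }\mu\in\mathcal H\bigr\}.\label{polar}
\end{equation}

{\bf Proof.} Fix $i$ and $c_i$. Let $N\subset\X$ be the set where the
inequality in~(\ref{adm}) is false or undefined; by~(P1) it is a Borel set.

Suppose $C(N\cap A_i)=0$, and let $\sigma\in P_i$. By (P1) and~(P2), the
restriction of $\sigma$ to any compact subset of $N\cap A_i$ vanishes. As
$\sigma$ is concentrated on~$A_i$, inner regularity shows that $N$ is locally
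$\sigma$-negligible. It is even $\sigma$-negligible, because the open sets
$\{g>1/n\}$ have finite measure and cover~$\X$. Thus the inequality
in~(\ref{adm}) holds $\sigma$-a.\,e., and integration gives
$\alpha_i\langle\nu,\sigma\rangle\geqslant c_i$.

Suppose $C(N\cap A_i)>0$. By~(P2), some $\sigma\in P_i^0$ is supported
in~$N$. The opposite strict inequality then holds $\sigma$-a.\,e., and
integration gives $\alpha_i\langle\nu,\sigma\rangle<c_i$.

Since $P_i^0\subset P_i$, these two implications prove the first assertion
and~(\ref{h}); in particular, $h_i(\nu)<\infty$. Hence $\nu\in\hat\Gamma$ if
and only if $\sum_ih_i(\nu)\geqslant1$. The coordinates of
$\mu\in\mathcal H$ vary independently, so
$\sum_ih_i(\nu)=\inf_{\mu\in\mathcal H}\langle\nu,\mu\rangle$, and
(\ref{polar}) follows.\eop

{\bf 6.2.} Consistency and~(\ref{stand}) enter the proof of Theorem~1 only
through the second lemma, which holds for every vector~$a$ with positive
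entries.\medskip

{\bf Lemma 2.} {\it There is a constant $M$ such that
\begin{equation}
\sum_{i\in I}\|\mu^i\|^2\leqslant\|\mu\|^2+M\quad\text{for all }
\mu\in\E(\A,a,g).\label{coord}
\end{equation}
A net $(\mu_s)$ in $\E(\A,a,g)$ that converges in $H$ to a point $v$ has an
$\A$-vague cluster point. Any such cluster point $\zeta$ belongs to
$\E(\clA)$ and satisfies $R\zeta=v$ in~$H$, and along a subnet
$\mu_s^i\to\zeta^i$ weakly for all~$i$.}\medskip

{\bf Proof.} For~(\ref{coord}) it suffices to bound the cross terms
$\alpha_i\alpha_j\langle\mu^i,\mu^j\rangle$ from below. They are nonnegative
if $I^-=\varnothing$ and $\kappa\geqslant0$. Otherwise either (\ref{stand})
holds, or $I^-=\varnothing$ and $\X$ is compact. In both cases
$\mu^i(\X)\leqslant a_i/\inf_{A_i}g<\infty$ and $\alpha_i\alpha_j\kappa$ is
bounded below on $A_i\times A_j$, which gives the bound.

For compact $K$ we have $\mu_s^i(K)\leqslant a_i/\min_Kg$, so cluster points
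exist by~(P3). Let $\zeta$ be one of them, and pass to a subnet that tends
to it $\A$-vaguely and on which $\|\mu_s\|$ is bounded. By (\ref{coord})
and~(P3), $\zeta^i$ has finite energy and no mass
outside~$\overline{A_i}$. By (\ref{coord}) and~$(CW)$,
$\mu_s^i\to\zeta^i$ weakly. Hence
$\langle\zeta,\nu\rangle=\lim_s\langle\mu_s,\nu\rangle=\langle v,\nu\rangle$
for all $\nu\in\E$, and $R\zeta=v$ because $\E$ is dense in~$H$.\eop

\sect{7. Proof of Theorem 1}

{\bf 7.1. Duality and solvability.} Write $q:=\capa\A$. By~(\ref{polar}),
$\|\nu\|\,\|\mu\|\geqslant1$ for all $\nu\in\hat\Gamma$ and
$\mu\in\E(\A,a,g)$. Therefore
\begin{equation}
q\leqslant\|\hat\Gamma\|^2\leqslant\|\Gamma\|^2.\label{weak}
\end{equation}
This settles the case $q=\infty$, so let $q<\infty$. Put
$w:=\|\E^0(\A,a,g)\|^2$; then $0<1/q\leqslant w<\infty$.

Let $B$ be the closure in $H$ of the convex set $R\,\E^0(\A,a,g)$, and let
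$u$ be its point of least norm. By~(P4),
\begin{equation}
\|u\|^2=w,\qquad\langle u,\mu\rangle\geqslant w\quad\text{for all }
\mu\in\E^0(\A,a,g).\label{proj}
\end{equation}
Lemma~2, applied to a sequence in $\E^0(\A,a,g)$ tending to~$u$, gives
$\xi\in\E(\clA)$ with $R\xi=u$. Put $\omega:=\xi/w$. Then $\omega\in\Gamma$
by (\ref{proj}) and~(\ref{polar}), while $\|\omega\|^2=1/w\leqslant q$.
Comparison with~(\ref{weak}) proves~(\ref{dual}) and shows that
$\omega\in\mathcal G$, $R\omega\in\hat{\mathcal G}$, and $w=1/q$. The last
equality implies $\mathbb M\ne\varnothing$.\medskip

{\bf 7.2. Description of the solutions.} Let $\nu\in\hat\Gamma$.
By~(\ref{polar}) and continuity, $\langle\nu,u\rangle\geqslant1$, that is,
$\langle\nu,\omega\rangle\geqslant q$. By~(\ref{proj}), the same inequality
holds for $\nu\in\E^0(\A,qa,g)$. Since $\|\omega\|^2=q$, in both cases
\begin{equation}
\|\nu-\omega\|^2\leqslant\|\nu\|^2-q.\label{stab}
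\end{equation}

The first case shows that every solution of either problem is equivalent
to~$\omega$. Conversely, by~(\ref{polar}), membership in $\hat\Gamma$ depends
only on the equivalence class. So $\hat{\mathcal G}$ and $\mathcal G$ are the
classes of $R\omega$ in~$\E$ and of $\omega$ in~$\E(\clA)$.

The second case shows that every net in $\mathbb M$ converges strongly
to~$\omega$. Hence $\M'_\E$ and $\M'$ are those same two classes, and
Lemma~2, with $qa$ in place of~$a$, gives $\varnothing\ne\M\subset\M'$. This
proves~(a).\medskip

{\bf 7.3. The constants.} Let $(c_i)$ be admissible for some
$\hat\omega\in\hat{\mathcal G}$, and let $(\mu_s)\in\mathbb M$. Since
$\mu_s^i/q\in P_i^0$ and $\hat\omega$ is equivalent to~$\omega$, Lemma~1
shows that the numbers
$$
\frac{\alpha_i}{q}\,\langle\mu_s^i,\omega\rangle-c_i,\qquad i\in I,
$$
are nonnegative. Their sum tends to
$\|\omega\|^2/q-\sum_ic_i=1-\sum_ic_i\leqslant0$. Thus $\sum_ic_i=1$, and
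each of the numbers tends to zero:
\begin{equation}
c_i=\frac{\alpha_i}{q}\,\lim_s\,\langle\mu_s^i,\omega\rangle.\label{lim}
\end{equation}
The right-hand side involves neither $\hat\omega$ nor the chosen vector,
which proves the uniqueness. By Lemma~1 the vector $(h_i(\hat\omega))$ is
admissible, so $c_i=h_i(\hat\omega)$.

In~(\ref{lim}) we may replace $\omega$ by~$\mu_s$, because
$\|\mu_s-\omega\|\to0$ and $\|\mu_s^i\|$ is eventually bounded
by~(\ref{coord}). Finally, given $\zeta\in\M$, apply (\ref{lim}) to a
minimizing net having $\zeta$ as an $\A$-vague cluster point. By Lemma~2, the
limit equals $\langle\zeta^i,\omega\rangle=\langle\zeta^i,\zeta\rangle$.
This proves~(\ref{const}) and the theorem.\eop

\sect{8. Proof of Theorem 2}

{\bf 8.1.} The class $\E^0(\A,a,g)$ is the union of the classes
$\E(\K,a,g)$, so the equality $w=1/q$ says that $\capa\K\uparrow q$. Each
$\K$ inherits the standing assumptions. By Theorem~1, a minimizing net
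for~$\K$ has an $\A$-vague cluster point of energy $\capa\K$. Integrals
of~$g$ pass to vague limits on compact plates, so this point lies in
$\mathcal S(\K)$. Thus $\mathcal S(\K)\ne\varnothing$.

If $\lambda_s\in\mathcal S(\K_s)$ along a subnet, then the measures
$(q/\capa\K_s)\lambda_s$ form a net in~$\mathbb M$, and the factors tend
to~$1$. An $\A$-vague limit of $(\lambda_s)$ therefore belongs to~$\M$ and,
by Sec.~7.2, is automatically a strong limit. Consequently
$\mathcal D\subset\M$ and
$$
\mathcal D=\bigcap_{\K}\ \overline{\bigcup_{\K'\succ\K}\mathcal S(\K')},
$$
the closures being $\A$-vague. These closures are nonempty, compact
by~(P3), and decrease as $\K$ grows. Hence $\mathcal D$ is nonempty and
compact.\medskip

{\bf 8.2.} Let $\gamma\in\M$, and choose $(\mu_s)\in\mathbb M$ converging to
it $\A$-vaguely. By~(P3), $\int g\,d\gamma^i\leqslant qa_i$.

Now make the additional assumption of the theorem and fix~$i$. If
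$\alpha_j\ne\alpha_i$, then by~(\ref{stand}) the measure $\gamma^j$ has
finite mass and $\kappa$ is bounded on
$\overline{A_i}\times\overline{A_j}$. The continuity and the decay
of~$\kappa$ imply that $\kappa(x,\cdot)|_{\overline{A_j}}$ depends
continuously on $x\in\overline{A_i}$ in the uniform norm. So
$\kappa(\cdot,\gamma^j)$ is finite and continuous on~$\overline{A_i}$. In
view of~(P1), the function
$$
f:=\alpha_ia_i\kappa(\cdot,\gamma)-C_i\,g
$$
is therefore lower semicontinuous on~$\overline{A_i}$.

By Theorem~1, $f\geqslant0$ n.\,e.\ in~$A_i$, hence $\mu_s^i$-a.\,e., as in
the proof of Lemma~1. Moreover, by~(\ref{lim}),
$$
\int f\,d\mu_s^i
=a_i\bigl(\alpha_i\langle\mu_s^i,\omega\rangle-qC_i\bigr)\to0.
$$
Suppose $f(x)>\delta>0$ at some $x\in\overline{A_i}$. Then $f>\delta$ on
$U\cap\overline{A_i}$ for some open neighborhood $U$ of~$x$, and
$$
\gamma^i(U)\leqslant\liminf_s\mu_s^i(U)
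\leqslant\delta^{-1}\lim_s\int f\,d\mu_s^i=0.
$$
Thus $x\notin S(\gamma^i)$, which proves~(\ref{supp}).\eop

\sect{9. Appendix}

Fuglede's property $(C)$ says that each vague cluster point of a strong
Cauchy net in~$\E^+$ is a strong limit of that net. The next lemma is due to
him~\cite{F2}, and is needed only if $(C)$ is taken as the definition of
consistency.\medskip

{\bf Lemma 3.} {\it $(C)$ implies $(CW)$.}\medskip

{\bf Proof.} Let a net in $\E^+$ with bounded seminorms tend vaguely
to~$\sigma$; then $\sigma\in\E^+$ by~(P3). Closed balls in $H$ are weakly
compact, so it suffices to show that every weak cluster point $v\in H$ of the
net equals~$\sigma$. Let $V$ be a convex vague neighborhood of~$\sigma$. The
net is eventually in the convex set $V\cap\E^+$, so $v$ lies in the weak
closure of this set in~$H$, which is also its strong closure. Choose
$\tau_{V,n}\in V\cap\E^+$ with $\|\tau_{V,n}-v\|<1/n$. The net
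$(\tau_{V,n})$ tends to $v$ in~$H$ and to $\sigma$ vaguely, and $(C)$ gives
$v=\sigma$.\eop

\end{document}
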